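# Limits of projective manifolds are Moishezon: a proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a smooth holomorphic limit of projective manifolds is Moishezon. The same proof shows that if uncountably many fibres of a smooth family over a disc are Moishezon, then all are. Beyond textbook facts on families and on big line bundles, it uses only elementary properties of plurisubharmonic functions and Fatou's lemma. It needs no Hermitian metrics, Hodge theory or cycle spaces.

## 1. Introduction

Throughout, $\pi:\mathcal X\to\Delta$ is a proper holomorphic submersion from a complex manifold onto an open disc $\Delta\subset\mathbb C$, with fibres $X_t=\pi^{-1}(t)$. A compact complex manifold $Y$ is *Moishezon* if there is a modification $\widetilde Y\to Y$ with $\widetilde Y$ a projective manifold. The main theorem of Popovici's paper [Po09, Theorem 1.1] is the following.

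**Theorem A.** *If $0\in\Delta$ and $X_t$ is projective for every $t\neq0$, then $X_0$ is Moishezon.*

We prove it in the following stronger form, due to Rao [Ra, Theorem 1.5].

**Theorem B.** *If uncountably many fibres of $\pi$ are Moishezon, then every fibre is Moishezon.*

### Previous proofs

Popovici [Po13] proved Theorem A when $h^{0,1}(X_t)$ is constant or $X_0$ carries a strongly Gauduchon metric. Barlet [Ba15] and Rao–Tsai [RT21] extended these conditional results to Moishezon fibres. Arguments for removing the extra hypotheses were given in [Po09] by iterated $L^2$ estimates, in [Ba17] by a differential inequality for volumes of divisors, and in [Po19] by adiabatic limits and the Frölicher spectral sequence.

The simplest proofs known to me are more recent. Rao [Ra] and Li [Li24] take a smooth family of Gauduchon metrics and write the mass of a fixed class on $X_t$ as
$$A(t)+2\operatorname{Re}\bigl(t^{-N}B(t)\bigr),$$
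with $A$ and $B$ smooth. A "phase lemma", proved by Taylor and Fourier expansion, shows that such a function is bounded if it is nonnegative. Rao concludes with Bishop's compactness theorem and Barlet's theory of relative cycle spaces, and also obtains a semicontinuity theorem for the algebraic dimension. Li concludes with elliptic compactness.

The shortest route is through Li's later extension result [Li26, Proposition 3.4], stated for Kähler general fibres. It shows that the class comes from a line bundle on the total space, so that semicontinuity of $h^0$ applies. Its proof uses:

1. Gauduchon's theorem;
2. elliptic theory with parameters, to extend each Gauduchon metric on $X_0$ to a smooth family;
3. Hodge theory on the general fibres, including the $\partial\bar\partial$-lemma for currents;
4. the phase lemma;
5. the duality between Bott–Chern and Aeppli cohomology.

### What is new

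The theorems are known. The contribution is a proof in which all five ingredients above are replaced by the two elementary lemmas of Section 3. In particular, no mass is defined or estimated, whereas Gauduchon masses underlie each of the unconditional proofs just cited.

The idea is as follows. Away from $X_0$ there is a fibrewise big line bundle with transition functions $\exp(f_{jk}/t^N)$, where the $f_{jk}$ are holomorphic across $X_0$. If $N\ge1$, take logarithms of the moduli of sections, multiply by $|t|^N$, and let $t\to0$ along two rays on which $t^N$ has opposite signs. The two limits add up to a global plurisubharmonic function on $X_0$, which must be constant. This makes the leading term of the pole cohomologous to a locally constant cocycle, so $N$ can be lowered.

The surrounding framework is not new. Choosing a single integral class by countability goes back to [Po13], which builds on Demailly's work. The use of its obstruction in $R^2\pi_*\mathcal O$, together with semicontinuity, is from [RT21]. That positivity in all directions excludes a pole is the insight of [Ra] and [Li24]. Lowering a minimal $N$ by a connecting homomorphism is as in [Li26].

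The intermediate statement of [Po09], that limits of $\partial\bar\partial$-manifolds are strongly Gauduchon, is neither used nor reproved here. No result of any paper cited above is used in the proof.

## 2. Standard facts

For an open set $V\subset\Delta$, write $\mathcal X_V=\pi^{-1}(V)$. We also write $t$ for the function $\pi$ on $\mathcal X$. Line bundles are holomorphic, and $L_t=L|_{X_t}$.

**(E) Ehresmann's theorem** [Vo02, Theorem 9.3]. The family is differentiably trivial over any disc $D\subset\Delta$. In particular, $X_t\hookrightarrow\mathcal X_D$ is a homotopy equivalence for $t\in D$.

Treating the components of $\mathcal X$ separately, we may therefore assume that the fibres are connected, of dimension $n\ge1$.

**(G) Grauert's theorems** [GR84, Chapter 10]. The sheaf $R^2\pi_*\mathcal O_{\mathcal X}$ is coherent. For a line bundle $L$ on $\mathcal X_V$ and an integer $k$, the set $\{t\in V: h^0(X_t,L_t)\ge k\}$ is a closed analytic subset of $V$.

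**(B) Big line bundles** [MM07, §2.2], [La04, §2.2]. A line bundle $L$ on a compact connected complex $n$-fold $Y$ is *big* if there is an integer $a\ge1$ such that
$$h^0(Y,L^{am})\ge m^n\qquad\text{for all }m\ge1.$$
This is equivalent to the usual definition. The manifold $Y$ is Moishezon if and only if it carries a big line bundle. A line bundle with the same first Chern class as a big one is big. (Pulling back to a projective modification preserves $h^0$, and there bigness depends only on the numerical class [La04, Corollary 2.2.8].)

We record one consequence.

**(∗)** *Let $V\subset\Delta$ be open and connected. A line bundle $L$ on $\mathcal X_V$ that is big on uncountably many fibres is big on every fibre.*

Indeed, one integer $a$ serves for uncountably many $t$. For each $m$, the analytic set $\{t\in V:h^0(X_t,L_t^{am})\ge m^n\}$ is then uncountable, hence equal to $V$.

## 3. Two lemmas on plurisubharmonic functions

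We abbreviate plurisubharmonic to psh. Recall that a psh function on a ball is either identically $-\infty$ or finite almost everywhere.

Let $D\subset\Delta$ be a disc centred at $0$, and let $\mathbb B\subset\mathbb C^n$ be the unit ball. A *product cover* of $\mathcal X_D$ is a finite cover by charts $U_j\cong\mathbb B\times D$, in which $\pi$ is the second projection, such that the closed subsets $K_j\cong\frac12\overline{\mathbb B}\times D$ still cover $\mathcal X_D$. Since $\pi$ is a proper submersion, every open cover of a neighbourhood of $X_0$ is refined by a product cover of $\mathcal X_D$ for some small $D$.

Fix a product cover and put $U_{jk}=U_j\cap U_k$. Let $p=(p_{jk})$ be a family of continuous functions $p_{jk}:U_{jk}\to\mathbb R$. Say that $p$ is *solvable on $X_t$* if there are psh functions $u_j\not\equiv-\infty$ on the balls $U_j\cap X_t$ with
$$u_j=u_k+p_{jk}\qquad\text{on }U_{jk}\cap X_t. \tag{1}$$

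The first lemma is a version, for varying fibres, of the classical fact that regularised upper limits of psh functions are psh. The limit is taken in the point and the parameter together, as in the "half-relaxed limits" of Barles and Perthame.

**Lemma 1.** *Let $R\subset D\setminus\{0\}$ accumulate at $0$. If $p$ is solvable on $X_t$ for all $t\in R$, then $p$ is solvable on $X_0$.*

*Proof.* For each $t\in R$ choose a solution $(v_j(\cdot,t))_j$. Adding a constant that depends only on $t$, arrange that
$$\max_j\ \max_{K_j\cap X_t}v_j=0. \tag{2}$$
We regard $v_j$ as a function on $U_j\cap\pi^{-1}(R)$.

Let $Q\subset U_j$ be compact. Each $y\in Q\cap\pi^{-1}(R)$ lies in some $K_k$, so $v_j(y)\le p_{jk}(y)$ by (1) and (2). Since $p_{jk}$ is bounded on the compact set $Q\cap K_k$, the function $v_j$ is bounded above on $Q\cap\pi^{-1}(R)$.

For $x\in U_j\cap X_0$ define
$$u_j(x)=\limsup_{y\to x,\ \pi(y)\in R}v_j(y)\ \in[-\infty,\infty).$$
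These functions are upper semicontinuous. They satisfy (1) on $X_0$ because the $p_{jk}$ are continuous.

To see that $u_j$ is psh, work in the chart $U_j$ and take a closed disc $\{z+\zeta w:|\zeta|\le1\}\subset\mathbb B$. Choose $(z_\nu,t_\nu)\to(z,0)$ with $t_\nu\in R$ and $v_j(z_\nu,t_\nu)\to u_j(z)$. The sub-mean inequality and Fatou's lemma, which applies by the upper bound just proved, give
$$u_j(z)\le\limsup_{\nu\to\infty}\int_0^{2\pi}v_j(z_\nu+e^{i\theta}w,\,t_\nu)\,\frac{d\theta}{2\pi}\le\int_0^{2\pi}u_j(z+e^{i\theta}w)\,\frac{d\theta}{2\pi}.$$

It remains to show that no $u_j$ is identically $-\infty$. As $t\to0$ in $R$, the points where the maximum (2) is attained accumulate, for some $j$, at a point $x\in K_j\cap X_0$ with $u_j(x)\ge0$. This $u_j$ is therefore finite almost everywhere. By (1), the same holds for $u_k$ whenever $U_{jk}\cap X_0\neq\emptyset$. Since $X_0$ is connected, it holds for all $k$. ∎

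The second lemma is the familiar argument that a line bundle is flat if both it and its dual are pseudoeffective.

**Lemma 2.** *Let $f_{jk}\in\mathcal O(U_{jk})$. If both $(\operatorname{Re}f_{jk})$ and $(-\operatorname{Re}f_{jk})$ are solvable on $X_0$, then*
$$f_{jk}=g_j-g_k+\lambda_{jk}\qquad\text{on }U_{jk}\cap X_0,$$
*where $g_j$ is holomorphic on $U_j\cap X_0$ and $\lambda_{jk}$ is locally constant.*

*Proof.* Let $(u_j^+)$ and $(u_j^-)$ be the two solutions. The sums $u_j^++u_j^-$ agree on overlaps, so they define a psh function on $X_0$ that is finite almost everywhere. By the maximum principle it is a real constant $C$.

Thus $u_j^+$ and $-u_j^+=u_j^--C$ are both psh. So $u_j^+$ is pluriharmonic, and on the ball $U_j\cap X_0$ it is the real part of a holomorphic function $g_j$. By (1), the holomorphic function $f_{jk}-g_j+g_k$ has zero real part, so it is locally constant. ∎

## 4. Proof of Theorem B

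**Step 1: choosing a class.** By (E), the group $H^2(\mathcal X,\mathbb Z)$ is countable and restricts isomorphically onto each $H^2(X_t,\mathbb Z)$. By (B), there is therefore a class $c\in H^2(\mathcal X,\mathbb Z)$ for which
$$S=\{t\in\Delta:\ c|_{X_t}\text{ is the first Chern class of a big line bundle on }X_t\}$$
is uncountable. We show that $S=\Delta$, which proves the theorem by (B).

Let $S'$ be the set of points of $\Delta$ all of whose neighbourhoods meet $S$ in an uncountable set. It is closed, and it is nonempty because $\Delta$ has a countable base. It suffices to show that every point of $S'$ has an open neighbourhood contained in $S$. Such a neighbourhood also lies in $S'$, so $S'$ is then open and closed, and $\Delta=S'\subset S$.

After translating the coordinate, we may assume that $0\in S'$. We must find a disc $D\subset S$ centred at $0$.

**Step 2: the obstruction is torsion.** The class $c$ defines a section $\sigma$ of the coherent sheaf $\mathcal F=R^2\pi_*\mathcal O_{\mathcal X}$. For $b\in\Delta$, the short exact sequence
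$$0\longrightarrow\mathcal O_{\mathcal X}\xrightarrow{\ t-b\ }\mathcal O_{\mathcal X}\longrightarrow\mathcal O_{X_b}\longrightarrow0 \tag{3}$$
gives an exact sequence
$$\mathcal F_b\xrightarrow{\ t-b\ }\mathcal F_b\longrightarrow H^2(X_b,\mathcal O_{X_b}).$$
If $b\in S$, then $c|_{X_b}$ is a first Chern class, so its image in $H^2(X_b,\mathcal O_{X_b})$ is zero. Hence the germ $\sigma_b$ lies in $(t-b)\mathcal F_b$.

The sheaf $\mathcal F/\text{torsion}$ is locally free, since $\Delta$ is a smooth curve. The image of $\sigma$ in it vanishes at every point of the uncountable set $S$, hence identically. So $\sigma_0$ is a torsion element of $\mathcal F_0$. Let $N\ge0$ be the **least** integer with
$$t^N\sigma_0=0.$$

**Step 3: a line bundle with a pole of order $N$.** We have $\mathcal F_0=\varinjlim_D H^2(\mathcal X_D,\mathcal O)$, and sheaf cohomology on a manifold is the direct limit of the Čech cohomologies of its open covers. So, for a small disc $D$ centred at $0$, there are a product cover $(U_j)$ of $\mathcal X_D$, an integral cocycle $(c_{jkl})$ representing $c|_{\mathcal X_D}$, and functions $f_{jk}\in\mathcal O(U_{jk})$ such that
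$$f_{jk}+f_{kl}-f_{jl}=2\pi i\,t^Nc_{jkl}. \tag{4}$$

Put $V=D$ if $N=0$, and $V=D\setminus\{0\}$ if $N\ge1$. By (4), the functions $\exp(f_{jk}/t^N)$ are the transition functions of a line bundle $L$ on $\mathcal X_V$ with $c_1(L)=c|_{\mathcal X_V}$. By (B), $L_t$ is big for $t\in S\cap V$. This set is uncountable because $0\in S'$. By (∗),
$$L_t\text{ is big for every }t\in V. \tag{5}$$
If $N=0$, this gives $D\subset S$, as required.

**Step 4: there is no pole.** Suppose that $N\ge1$. By (5), for each $t\in D\setminus\{0\}$ some positive power $L_t^a$ has a nonzero section. It is given by holomorphic functions $s_j$ on $U_j\cap X_t$ with
$$s_j=\exp(af_{jk}/t^N)\,s_k.$$
None of them vanishes identically, since $X_t$ is connected. The psh functions $u_j=\frac{|t|^N}{a}\log|s_j|$ satisfy
$$u_j=u_k+\operatorname{Re}\Bigl(\frac{|t|^N}{t^N}\,f_{jk}\Bigr)\qquad\text{on }U_{jk}\cap X_t.$$
The factor $|t|^N/t^N$ equals $1$ on the ray $\arg t=0$ and $-1$ on the ray $\arg t=\pi/N$. Lemma 1, applied to each ray, shows that $(\operatorname{Re}f_{jk})$ and $(-\operatorname{Re}f_{jk})$ are both solvable on $X_0$.

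Since $N\ge1$, equation (4) shows that $(f_{jk}|_{X_0})$ is a cocycle. Let $\xi\in H^1(X_0,\mathcal O_{X_0})$ be its class. By Lemma 2, $\xi$ is represented by a locally constant cocycle, so it comes from $H^1(X_0,\mathbb C)$. By (E), every class in $H^1(X_0,\mathbb C)$ extends to $\mathcal X_D$. Hence $\xi$ lies in the image of the first map in the exact sequence
$$H^1(\mathcal X_D,\mathcal O)\longrightarrow H^1(X_0,\mathcal O_{X_0})\xrightarrow{\ \beta\ }H^2(\mathcal X_D,\mathcal O)$$
given by (3) with $b=0$. Therefore $\beta(\xi)=0$.

On the other hand, $\beta(\xi)$ is computed by lifting $(f_{jk}|_{X_0})$ to the cochain $(f_{jk})$, taking its coboundary, and dividing by $t$. By (4), the result is the cocycle $(2\pi i\,t^{N-1}c_{jkl})$. Thus $t^{N-1}\sigma_0=0$, contradicting the minimality of $N$.

So $N=0$. This proves Theorem B, and with it Theorem A. ∎
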